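\documentclass[10pt,reqno,oneside]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\MM}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\DD}{\mathcal D}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp observability from a thin set on a Gevrey manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the heat equation on a compact $n$-dimensional manifold of Gevrey order $\sigma$ is observable from every set of positive Hausdorff content for the gauge $r^{n-1}(\log(e/r))^{-\beta}$, provided $\beta>\sigma/2$. The threshold is sharp: for every $\sigma>1$ and $\beta<\sigma/2$, observability from such a set fails in every time for a $\sigma$-Gevrey metric on a torus of large dimension. As an application, we prove that the exponent in Hezari's bound $C\lambda^{\sigma/2}$ for the nodal sets of eigenfunctions is the best one valid in all dimensions.
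\end{abstract}

\maketitle

\section{Introduction}\label{sec01}
In this paper, we determine how thin a set $E$ may be if solutions of the heat equation on a compact $n$-dimensional manifold $\MM$ of Gevrey order $\sigma\geq1$ are to satisfy
\begin{equation}\label{obs}
\|u(T)\|_{L^2(\MM)}\leq C\int_0^T\sup_E|u(t)|\,dt .
\end{equation}
Eigenfunctions vanish on hypersurfaces, so the critical dimension of $E$ is $n-1$. We therefore measure $E$ with the gauge $r^{n-1}(\log(e/r))^{-\beta}$. We prove that \eqref{obs} holds for all sets of positive content when $\beta>\sigma/2$, and that it can fail when $\beta<\sigma/2$. Thus Gevrey regularity cannot replace analyticity at the critical dimension, and the loss is given exactly by the Gevrey order.

For analytic coefficients, observability from sets of positive measure was obtained in \cite{AE,AEWZ}. Kukavica and Li~\cite{KL} showed that Gevrey regularity and a doubling property may be used instead of analyticity. They deduced an estimate for sums of eigenfunctions, with a loss that grows with $\sigma-1$. For sets of positive measure such a loss is not necessary. Indeed, using the propagation of smallness of Logunov and Malinnikova~\cite{LM}, Burq and Moyano~\cite{BM} treated Lipschitz metrics, and also sets of dimension slightly less than~$n$. In the analytic setting, sets of any dimension greater than $n-1$ were treated in~\cite{GLMO}. Huang, Wang, and Wang~\cite{HWW} introduced logarithmic gauges for the Euclidean heat equation and proved their optimality on an interval, and the preprint~\cite{crit} reaches $\beta>1/2$ in higher dimensions. These works rely on holomorphic extensions.

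The problem is tied to the size of nodal sets. For analytic metrics, Donnelly and Fefferman~\cite{DF} proved the bound $C\lambda^{1/2}$ conjectured by Yau. For smooth metrics, Logunov~\cite{Lo} proved a polynomial bound. For $\sigma$-Gevrey metrics, Hezari~\cite{He} obtained $C\lambda^{\sigma/2}$, and Li~\cite{Li} lowered this exponent by an amount depending on the dimension. In the other direction, the preprints \cite{O1,O2} give smooth metrics which violate Yau's bound for $n\geq3$, and violate it by a small power for $n\geq5$. These constructions control only finitely many derivatives at each stage. Our examples are $\sigma$-Gevrey and have nodal sets of measure $\lambda^\beta$, for any given $\beta<\sigma/2$.

The positive result combines the gradient estimate of \cite{LM} with a nodal estimate of \cite{Li}. Both are applied to a harmonic extension of the solution, in the spirit of \cite{JL,BM}. The outline of the counterexample is that of \cite{O1,O2}: one corrugates an envelope under a Hessian condition, sums complex wave packets beneath it, corrects a tensor and a density, makes the eigenvalue simple, and adds a warped circle. Three ingredients are added here. The first is a corrugation in many variables whose gain is nearly the ratio of the scales; it rests on the central limit theorem. The second is a correction of the coefficients by holomorphic division, which keeps them in the Gevrey class. For this we use the analytic WKB method~\cite{Sj}, Skoda's theorem~\cite{Sk}, and Yomdin's theorem~\cite{Y}, the last one in the manner of Donaldson~\cite{Do}. The third is a nesting of the successive nodal sets, which produces a single set~$E$.

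Section~\ref{sec02} contains the statements: observability in Theorem~\ref{T01}, its sharpness in Theorem~\ref{T02}, and the application to nodal sets in Theorem~\ref{T03}. The proofs occupy Section~\ref{sec03}.

\section{Main results}\label{sec02}
Let $(\MM,g)$ be a compact connected Riemannian manifold without boundary, of dimension $n\geq2$. We call it $\sigma$-Gevrey if it has an atlas in which the transition maps and the coefficients of $g$ locally satisfy $|\partial^\alpha f|\leq C^{|\alpha|+1}|\alpha|!^\sigma$. For $\beta>0$ and $E\subset\MM$, set
\[
h_n(r)=r^{n-1}\Bigl(\log\frac er\Bigr)^{-\beta},\qquad
\CC_\beta(E)=\inf\Bigl\{\sum_i h_n(r_i):E\subset\bigcup_iB_{r_i}(x_i),\ r_i\leq1\Bigr\}.
\]
The condition $\CC_\beta(E)>0$ becomes weaker as $\beta$ decreases. It holds for all sets of Hausdorff dimension greater than $n-1$, and for some sets of dimension $n-1$.

\begin{Theorem}\label{T01}
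Let $\sigma\geq1$ and $\sigma/2<\beta<\sigma$. Assume that $(\MM,g)$ is $\sigma$-Gevrey and that $\CC_\beta(E)>0$. Then every solution of $\partial_tu=\Delta_gu$ with $u(0)\in L^2(\MM)$ satisfies
\[
\|u(T)\|_{L^2(\MM)}\leq\exp\bigl(CT^{-\sigma/(2\beta-\sigma)}\bigr)\int_0^T\sup_E|u(t)|\,dt,\qquad 0<T\leq1,
\]
where $C$ depends only on $(\MM,g)$, $\sigma$, $\beta$, and $\CC_\beta(E)$.
\end{Theorem}

In particular, \eqref{obs} holds whenever $\CC_\beta(E)>0$ for some $\beta>\sigma/2$. The next theorem shows that $\sigma/2$ cannot be lowered.

\begin{Theorem}\label{T02}
Let $\sigma>1$ and $0<\beta<\sigma/2$. There exist $n\in\mathbb N$, a $\sigma$-Gevrey metric on $\TT^n$, a compact set $E$ with $\CC_\beta(E)>0$, a number $\gamma>1$, and real $L^2$-normalized eigenfunctions $\phi_j$ with eigenvalues $\lambda_j\to\infty$ such that
\[
\sup_E|\phi_j|\leq\exp(-\lambda_j^\gamma).
\]
Consequently, \eqref{obs} fails for every $T>0$.
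\end{Theorem}

The last assertion follows by taking $u=e^{-\lambda_jt}\phi_j$. As an application of the construction, we obtain the sharpness of the estimate $\HH^{n-1}(\{\phi=0\})\leq C\lambda^{\sigma/2}$ from~\cite{He}.

\begin{Theorem}\label{T03}
The eigenfunctions in Theorem~\ref{T02} may be chosen so that
\[
\HH^{n-1}(\{\phi_j=0\})\geq\lambda_j^\beta .
\]
\end{Theorem}

The dimension in Theorems~\ref{T02} and~\ref{T03} depends on $\sigma$ and $\beta$. By \cite[Theorem~2.1]{Li}, the dimension in Theorem~\ref{T03} must tend to infinity as $\beta\to\sigma/2$. We do not determine the threshold in a fixed dimension, nor do we treat the endpoint $\beta=\sigma/2$.

Below, $C$ and $c$ are large and small positive constants that may change between occurrences. We write $D$ for Euclidean derivatives and $\nabla$ for covariant ones. Multilinear maps are measured in the operator norm.

\section{Proof of the main results}\label{sec03}
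Theorem~\ref{T01} rests on two known estimates. Let $\dv(ADH)=0$ in $B_2\subset\RR^{n+1}$, where $A$ is symmetric, uniformly elliptic, and $\sigma$-Gevrey.
\begin{enumerate}
\item[(a)] \cite[Theorem~5.1]{LM} There is $c_n\in(0,1)$ with the following property. If $S\subset B_1$ has $(n-c_n)$-dimensional Hausdorff content at least $m>0$, then $\sup_{B_1}|DH|\leq C(\sup_S|DH|)^\alpha(\sup_{B_2}|DH|)^{1-\alpha}$, where $C$ and $\alpha>0$ depend on $A$ and~$m$.
\item[(b)] \cite[Lemma~3.3]{Li} Let $N\geq1$, and let $Q\subset B_c$ be a cube of side $r_0\leq cN^{1-\sigma}$. If $H\not\equiv0$ and $\sup_{B_{10(n+1)r}(x)}|H|\leq e^N\sup_{B_r(x)}|H|$ for $x\in Q$ and $r<\operatorname{diam}Q$, then $\HH^n(\{H=0\}\cap Q)\leq CNr_0^n$.
\end{enumerate}

\begin{Lemma}\label{L01}
Under the assumptions of Theorem~\ref{T01}, let $H=H(x,y)$ be harmonic in $\MM\times(-4,4)$. If $|H|\leq1$ and $\sup_\MM|\partial_yH(\cdot,0)|\geq e^{-N}$, where $N\geq1$, then
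\[
\sup_{E\times[-1,1]}|H|\geq\exp(-CN^{\sigma/\beta}).
\]
\end{Lemma}

\begin{proof}
Apply (a) along chains of balls. We find that $\sup|\nabla H|$, and hence $\sup|H|$, is at least $e^{-CN}$ on every ball of a fixed small radius centered in $\MM\times[-2,2]$. By the almost monotonicity of the doubling index~\cite{GL}, the hypothesis of (b) holds with $CN$ in place of $N$. Summing over the cubes gives
\begin{equation}\label{nod}
\HH^n\bigl(\{H=0\}\cap(\MM\times[-2,2])\bigr)\leq CN^\sigma .
\end{equation}

Let $\CC'$ be the content on $\MM\times\RR$ with the gauge $rh_n(r)$. Slicing a cover at the height $y$ and integrating in $y$, we get $\CC'(E\times[-1,1])\geq\CC_\beta(E)$. Since $rh_n(r)\leq r^{n-c_n}$, applying (a) in finitely many charts yields $C_1$ such that
\[
S=\{|\nabla H|\leq e^{-C_1N}\}\cap(\MM\times[-1,1])
\]
satisfies $\CC'(S)\leq\CC_\beta(E)/2$.

Suppose that $|H|\leq e^{-t}$ on $E\times[-1,1]$, where $t/N$ exceeds a large constant, and put $r=e^{-t/2}$. At a point $X\in(E\times[-1,1])\setminus S$ we have $|H|\leq r^2$ and $|\nabla H|\geq r^{1/2}$. As $\nabla^2H$ is bounded, the zero set of $H$ contains a graph of measure at least $cr^n$ in $B_r(X)$. By \eqref{nod} and the Vitali lemma, such points are covered by $CN^\sigma r^{-n}$ balls of radius $5r$. Therefore $\CC_\beta(E)/2\leq CN^\sigma t^{-\beta}$. Since $\sigma/\beta>1$, the lemma follows.
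\end{proof}

\begin{proof}[Proof of Theorem~\ref{T01}]
Assume $u\not\equiv0$. Let $\mathcal O=\int_0^T\sup_E|u|\,dt$, and let $q(t)=\|\nabla u(t)\|_{L^2}^2/\|u(t)\|_{L^2}^2$, which is nonincreasing. Fix $t\in(0,T/2]$, normalize $\|u(t)\|_{L^2}=1$, and put $\tau=\min\{T/4,q(t)^{-1/2}\}$. The function
\[
H(\cdot,y)=\frac{\sinh(y\sqrt{-\Delta_g})}{\sqrt{-\Delta_g}}\,u(t+\tau)
=\sum_{j\geq0}\frac{y^{2j+1}}{(2j+1)!}(-\partial_t)^ju(t+\tau)
\]
is harmonic. We have $|H|\leq e^{C/\tau}$ for $|y|\leq4$, and $\|\partial_yH(\cdot,0)\|_{L^2}\geq e^{-q(t)\tau}\geq e^{-1/\tau}$.

For $x\in E$, the function $u(x,t+\tau+\zeta)$ is holomorphic and bounded by $C\tau^{-C}$ in $|\zeta|<3\tau/4$. By the two constants theorem, it is bounded by $C\tau^{-C}\mathcal O^\alpha$ in $|\zeta|\leq\tau/2$, for an absolute $\alpha>0$. The Cauchy estimates then give $|H|\leq e^{C/\tau}\mathcal O^\alpha$ on $E\times[-1,1]$. Lemma~\ref{L01} with $N=C/\tau$ yields $\mathcal O\geq\exp(-C\tau^{-\sigma/\beta})$.

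Now remove the normalization, and set $\mathcal L(t)=\log(\|u(t)\|_{L^2}/\mathcal O)$ and $\theta=\sigma/(2\beta)\in(1/2,1)$. Since $\mathcal L'=-q$, we have proven
\[
\mathcal L\leq C_1T^{-2\theta}+C_1(-\mathcal L')^\theta\qquad\text{on }(0,T/2].
\]
If $\mathcal L(T/2)>2C_1T^{-2\theta}$, then $-\mathcal L'\geq(\mathcal L/2C_1)^{1/\theta}$ on $(0,T/2]$, and integration gives $\mathcal L(T/2)\leq CT^{-\theta/(1-\theta)}$. The same bound holds in the opposite case, as $2\theta\leq\theta/(1-\theta)$. Since $\mathcal L(T)\leq\mathcal L(T/2)$, the proof is complete.
\end{proof}

Next, we turn to the counterexample. An eigenfunction with the eigenvalue $k^2$ will have size about $e^{k\psi}$ and will oscillate with the frequency $k|\nabla\psi|$. We first construct the envelope $\psi$. For a metric $g$, a function $\psi$ with $d\psi\neq0$, and a $g$-unit vector $e$ with $d\psi(e)=0$, let
\[
J(\psi;e)=\nabla^2\psi(e,e)+\nabla^2\psi(v,v),\qquad
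v=\frac{\nabla\psi}{(\omega^2+|\nabla\psi|^2)^{1/2}},\qquad
J(\psi)=\max_eJ(\psi;e).
\]
Here $\omega=1$; other values of $\omega>0$ arise only from rescaling. As in \cite{O1,O2}, we need $J(\psi)>0$.

Fix $\eta\in(0,1/10)$ and a large integer $K$. The constants $C_\eta$ depend only on $\eta$, and in particular not on $K$. For $w\in\RR^{K^2}$, let $\pi_l(w)=K^{-2}\sum_je^{ilKw_j}$. For $z=(z',z'')\in Z=\RR^{2K^2}$, define
\[
\Pi(z)=\Bigl(\pi_1(z'),\ \pi_1(z''),\ \frac\eta{10}\pi_2(z'),\ \frac\eta{10}\pi_2(z'')\Bigr)\in\RR^8,\qquad\tau=|\Pi|^2 .
\]
We have $|D\pi_l|\leq l$ and $|D^2\pi_l|\leq l^2$, and the $2\times2$ matrix $D\pi_1D\pi_1^T$ has the eigenvalues $(1\pm|\pi_2|)/2$. Put $\tau_0=(\eta^2/1000)^2$. Where $\tau\leq\tau_0$, we have $|\pi_2|\leq\eta/100$, and thus
\begin{equation}\label{Pi}
2|D\Pi v|^2\leq\Bigl(1+\frac\eta{10}\Bigr)|v|^2,\qquad
2|D\Pi e|^2\geq\Bigl(1-\frac\eta{100}\Bigr)|e|^2,\qquad
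\bigl|D^2\tau(v,v)-2|D\Pi v|^2\bigr|\leq\frac\eta{100}|v|^2 .
\end{equation}
Here $v$ is arbitrary, while $e$ lies in the four-dimensional space $V=V(z)$ spanned by the gradients of the first four real components of~$\Pi$.

Let $\vartheta\colon\RR\to[0,1]$ be smooth, with $\vartheta=1$ on $(-\infty,1]$ and $\vartheta=0$ on $[2,\infty)$. Define $W=F(\tau)$ by
\[
F'(\tau)=(\tau+K^{-2})^{\eta/2-1}\vartheta(2\tau/\tau_0)^2,\qquad F(\tau_0)=0 .
\]
Then $0\geq\tau F''\geq-(1-\eta/2)F'$ for $\tau\leq\tau_0/2$, while $F'\leq C_\eta$ and $|F''|\leq C_\eta\sqrt{F'}$ for $\tau\geq\tau_0/2$. Using \eqref{Pi}, the identity $D^2W=F'D^2\tau+F''D\tau\otimes D\tau$, and $(D\tau\cdot v)^2\leq4\tau|D\Pi v|^2$, we obtain
\begin{align}
&|W|\leq C_\eta,\qquad|DW|\leq2\min\{F',\sqrt{F'}\},\qquad|D^2W|\leq C_\eta(F'+\sqrt{F'}),\label{W1}\\
&D^2W(e,e)\geq(1-\eta/5)F'\qquad\text{if }e\in V,\ D\tau\cdot e=0,\ |e|\geq1-\eta/20,\label{W2}\\
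&D^2W(v,v)\geq-(1-3\eta/4)F'\qquad\text{if }\tau\leq\tau_0/2,\ |v|\leq1+\eta/20 .\label{W3}
\end{align}
Let $e_1=(1,0,\ldots,0)\in\RR^8$. If $|K\Pi-e_1|\leq1/5$ and $K$ is large, then $\tau\leq\tau_0/2$ and $1\leq K|D\tau|\leq3$, so that
\begin{equation}\label{W4}
2/5\leq K^{\eta-2}F'\leq1,\qquad2/5\leq K^{\eta-1}|DW|\leq3 .
\end{equation}
Such points are not rare. By the central limit theorem, $|K\Pi-e_1|\leq1/20$ on a fraction at least $p_0=p_0(\eta)>0$ of the period cube, for all large~$K$.

In the next lemma, $Z$ is a coordinate subspace of $\RR^d$, and $z$ is the projection onto it.

\begin{Lemma}\label{L02}
There is $\epsilon_0=\epsilon_0(\eta)\in(0,1)$ with the following property. Let $C_1\geq1$, and let $\delta>0$ be small depending only on $C_1$ and $\eta$. Assume that, at some point, $\nabla^2\psi$ and the Christoffel symbols of $g$ are bounded by $C_1$, that $J(\psi;e_0)\geq1/C_1$ for some $e_0\in Z^\perp$, and that
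\[
|D\psi|\geq\tfrac15,\quad|g-I|+|D_Z\psi|\leq C_1\delta^{1/3},\quad
0\leq\chi\leq1,\quad|D\chi|\leq C_1\delta^{-1/3}\sqrt\chi,\quad|D^2\chi|\leq C_1\delta^{-2/3}.
\]
Then $\tilde\psi=\psi+\epsilon_0\delta\chi W(z/\delta)$ satisfies $|D\tilde\psi|\geq1/10$ and $J(\tilde\psi)\geq1/(2C_1)$ at this point. This holds for every $\omega>0$.
\end{Lemma}

\begin{proof}
Let $f=\epsilon_0\chi F'$. By \eqref{W1}, $D\tilde\psi-D\psi$ is the sum of a vector in $Z$ of length at most $2f$ and of $O(\delta^{2/3})$. Hence $|D\tilde\psi|\geq1/10$, and the vector $\tilde v$ associated with $\tilde\psi$ satisfies $|\tilde v_Z|\leq40f+C\delta^{1/3}$. Also, $\nabla^2\tilde\psi=\nabla^2\psi+\Sigma+R$, where $\Sigma=\epsilon_0\delta^{-1}\chi D^2W$ and
\[
|\Sigma|\leq C_\eta\delta^{-1}(f+\sqrt f),\qquad|R|\leq C(\delta^{-1/3}\sqrt f+\delta^{1/3}+f).
\]

Suppose that $f\leq\delta^{3/4}$. Then $\tilde v=v+O(\delta^{2/3})$, and there is a $g$-unit vector $e=e_0+O(\delta^{2/3})$ with $d\tilde\psi(e)=0$. The $Z$-components of $e$ and $\tilde v$ are $O(\delta^{1/3})$, so $J(\tilde\psi;e)=J(\psi;e_0)+O(\delta^{1/24})$.

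Suppose that $f>\delta^{3/4}$. Then $\nabla^2\psi$ and $R$ are $o(f/\delta)$ as $\delta\to0$. Choose a $g$-unit $e\in V$ with $D\tau\cdot e=d\tilde\psi(e)=0$. If $\tau\leq\tau_0/2$, then \eqref{W2} and \eqref{W3} give
\[
\Sigma(e,e)+\Sigma(\tilde v,\tilde v)\geq\eta f/(2\delta).
\]
If $\tau>\tau_0/2$, then $f\leq C_\eta\epsilon_0$, and so $|\Sigma(\tilde v,\tilde v)|\leq(C_\eta\epsilon_0^{3/2}+o(1))f/\delta$. By \eqref{W2}, the same lower bound holds when $\epsilon_0$ is small. Thus $J(\tilde\psi)\geq\eta\delta^{-1/4}/4$.
\end{proof}

Iterating Lemma~\ref{L02}, we obtain envelopes whose gradient has size $L$ on a large set, and whose local oscillation is never less than $L^{-b}$.

\begin{Lemma}\label{L03}
For every $b\in(0,1/10)$ there exist $d\geq3$ and $C_0$ with the following property. Let $g$ and $\psi_0$ be smooth near a compact subset of $\RR^d$, with $|g-I|\leq1/10$, $1\leq|D\psi_0|\leq5$, and $J(\psi_0;e)\geq1/2$ for every $e$. Let $Q$ be a cube of sufficiently small side $r_0$ in this subset. Then there is a sequence $L\to\infty$, independent of the position of $Q$, and there are smooth functions $\psi=\psi_L$ and compact sets $S=S_L$, such that the following holds with $C$ independent of~$L$.
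\begin{enumerate}
\item[(i)] We have $|\psi-\psi_0|\leq1$, and both $\operatorname{supp}(\psi-\psi_0)$ and $S$ lie in the middle half of $Q$.
\item[(ii)] For every $x$, with $G=|D\psi(x)|$, there is $s\in(0,1]$ such that
\[
1/C\leq G\leq L,\qquad Gs\geq L^{-b},\qquad J(\psi)(x)\geq\frac G{Cs},\qquad\sup_{B_s(x)}|D^i\psi|\leq CGs^{1-i}\quad(i=1,2,3).
\]
\item[(iii)] On $S$ we have $G\geq L/C$ and $s=s_L$, where $s_L\to0$. Moreover, $|S|\geq L^{-b}/C$, and the normalized Lebesgue measure $\nu_S$ on $S$ satisfies $\nu_S(B_r)\leq C_0(r/r_0)^{d-1/2}$ for every ball $B_r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\eta=b/4$. We choose, in this order, a small $\delta$ with $1/\delta\in\mathbb N$, a large $K$, and a small $r_0$. Put
\[
d=1+4K^2,\qquad\Gamma=\epsilon_0K^{1-\eta},\qquad\Theta=K/\delta .
\]
For large $K$ we have $\Gamma^{-b/2}\leq\Gamma/\Theta\leq1/2$ and $p_0\geq\max\{\Gamma^{-b},\Theta^{-1/2}\}$. Take affine coordinates $y=(y_0,z_1,z_2)\in\RR\times Z_1\times Z_2$ at the center of $Q$, with $Z_1$ and $Z_2$ copies of $Z$, such that $g=I$ and $\nabla\psi_0$ is parallel to the $y_0$-axis at the center. Set $Z_{j+2}=Z_j$ and $z_{j+2}=z_j$, and define
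\[
G_j=\Gamma^{j-1},\qquad s_j=r_0^3\Theta^{1-j},\qquad\ell_1=1,\qquad\ell_{j+1}=s_j/K .
\]
Note that $s_j=\delta\ell_j$ for $j\geq2$. With $\varphi(\zeta)=1-\vartheta(10|\zeta|)$, let
\begin{gather*}
q_1=2\varphi(y/r_0),\qquad q_{j+1}=2q_j+2\varphi\bigl(K\Pi(z_j/s_j)-e_1\bigr),\qquad\chi_j=\vartheta(q_j)^2,\\
\psi_j=\psi_{j-1}+\epsilon_0G_js_j\chi_jW(z_j/s_j).
\end{gather*}
We take $\psi=\psi_N$ and $L=C\Gamma^N$, with $N\to\infty$. Since $\sum_jG_js_j\leq2r_0^3$, the function $\psi$ satisfies (i).

We claim that, on $\{q_j<2\}$,
\begin{equation}\label{gen}
|D\psi_j|\geq G_j/10,\qquad J(\psi_j)\geq cG_j/\ell_j .
\end{equation}
For $j=1$, apply Lemma~\ref{L02} with $r_0^3$ in place of $\delta$ and with $e_0\in Z_2$. This is possible because $|g-I|+|D_{Z_1}\psi_0|=O(r_0)$ in $Q$.

Now let $q_{j+1}<2$ at some point. Then, for every $i\leq j$, we have $\chi_i=1$ near this point and $|K\Pi(z_i/s_i)-e_1|<1/5$. Hence
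\[
\psi_j=\psi_0+\sum_{i\leq j}\epsilon_0G_is_iW(z_i/s_i).
\]
Measure lengths in units of $\ell_{j+1}$ and gradients in units of $G_{j+1}$. The last term has the gradient $K^{\eta-1}DW$ and the Hessian $K^{\eta-2}D^2W$. By \eqref{W1} and \eqref{W4}, the gradients and the Hessians of the other terms add up to at most $C_\eta/\Gamma$. Thus
\[
|D\psi_j|\geq1/5,\qquad|\nabla^2\psi_j|\leq C_\eta,\qquad|D_{Z_{j+1}}\psi_j|\leq C_\eta/\Gamma .
\]
By \eqref{W2}--\eqref{W4}, we also have $J(\psi_j;e_0)\geq\eta/10$ for a suitable $e_0\in V\subset Z_j$. In these units, $Dq_{j+1}$ and $D^2q_{j+1}$ are bounded by an absolute constant, while $g-I$ and the Christoffel symbols tend to zero with $r_0$. So the hypotheses of Lemma~\ref{L02} hold with $C_1$ depending only on $\eta$. This fixes $\delta$ independently of $K$, and proves \eqref{gen}.

Given $x$, let $j\leq N$ be the largest index with $q_j(x)<2$. If there is none, put $j=0$ and $G_0=\ell_0=1$. The later cutoffs vanish to infinite order at $x$, so \eqref{gen} applies to $\psi$ at $x$. Let $s=c\ell_j$. If $j<N$, then $q_{j+1}>1$ in $B_s(x)$, and hence $\psi=\psi_{j+1}$ there. Since $|D^i\psi_{j+1}|+|D^i\psi_j|\leq CG_j\ell_j^{1-i}$ everywhere and $G_j\ell_j\geq c(\Gamma/\Theta)^N$, we obtain (ii) for large~$N$.

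It remains to find $S$. Call the period cubes of $\Pi(z_j/s_j)$ in $Z_j$ the cubes of level $j$. Each of them splits into cubes of level $j+2$, on which $K\Pi(z_j/s_j)$ oscillates by $O(K\Theta^{-2})\leq1/20$. Retain those on which $|K\Pi(z_j/s_j)-e_1|\leq1/10$. They form the same fraction, at least $p_0$, of every cube of level~$j$. Start from a box in $\{q_1=0\}$ with sides comparable to $r_0$, made of cubes of levels $1$ and $2$, and perform this selection for $j=1,\ldots,N$. On the resulting set $S$ we have $q_{N+1}=0$. Hence $G\geq c\Gamma^N$ and $s=c\ell_N$ on $S$, and $|S|\geq cr_0^dp_0^N$. Finally, $\nu_S(B_r)\leq C_0(r/r_0)^dp_0^{-j}$ if $r\geq s_j$ or $j=N$. As $p_0^{-1}\leq\Theta^{1/2}$, this gives (iii).
\end{proof}

We now pass from envelopes to eigenfunctions. Fix $\sigma>1$ and $b$, and let $d$ be as in Lemma~\ref{L03}. On $\TT^d=(\RR/2\pi\mathbb Z)^d$ we consider
\begin{equation}\label{eq}
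Pu=\dv(ADu)+k^2\mu u=0,
\end{equation}
where $A$ is a positive symmetric matrix and $\mu>0$. All fixed cutoffs below are Gevrey of every order greater than one; such cutoffs exist by the Denjoy--Carleman theorem. Fix an even function $\mu_0(x_1)\geq1$ of this regularity, with $\mu_0=1$ on $[-2,2]$ and $\max\mu_0=101$. For $m\in\mathbb N$, let $k^2$ be the lowest eigenvalue of the periodic problem $-R''+m^2R=k^2\mu_0R$. The eigenfunction $R$ is even, and $m^2/k^2\to101$. Thus $u_0=R(x_1)\cos mx_2$ solves \eqref{eq} for the pair $(I,\mu_0)$, and
\[
u_0=\cosh(\kappa x_1)\cos(mx_2)\quad\text{for }|x_1|\leq2,\qquad\text{where }\kappa/k\to10 .
\]

Let $\psi_0=(2+|x_1|)^2/2$. It is the maximum of two smooth functions, each of which has $J(\cdot\,;e)\geq4/5$ for the Euclidean metric on its side of $\{x_1=0\}$. We call $(A,\mu)$ \emph{admissible} if it is Gevrey of every order greater than one, equals $(I,\mu_0)$ outside a compact subset of $\{|x_1|<1\}$, and lies in a fixed small $C^1$-neighborhood of $(I,\mu_0)$. The neighborhood is chosen so that both pieces of $\psi_0$ satisfy the hypotheses of Lemma~\ref{L03} in $\{|x_1|\leq2\}$ for $g=\mu A^{-1}$. We measure perturbations in the Banach algebra norm
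\[
\|f\|=\sum_\alpha\frac{\sup_{|x_1|\leq1}|\partial^\alpha f|}{\alpha!\,|\alpha|!^{\sigma-1}} .
\]

\begin{Lemma}\label{L04}
Let $(A,\mu)$ be admissible. Consider finitely many cubes $Q$ in a compact subset of $\{0<x_1<1/2\}$, with disjoint interiors and a common sufficiently small side $r_0$. Along a sequence $L\to\infty$, there are admissible pairs $(A',\mu')$ with $\|A'-A\|+\|\mu'-\mu\|\to0$, and real solutions $U$ of the corresponding equations \eqref{eq}, such that the following holds.
\begin{enumerate}
\item[(i)] The eigenvalue $k^2$ is simple, and $k$ is comparable to $L^{(1+6b\sigma)/(\sigma-1)}$.
\item[(ii)] The set $\{U=0,\ DU\neq0\}$ has $(d-1)$-dimensional measure at least $ckL^{1-b}$.
\item[(iii)] For each $Q$, there is a probability measure $\nu_Q$, compactly supported in $\{U=0\}\cap\operatorname{int}Q$, with
\[
\nu_Q(B_r)\leq2^dC_0\Bigl(\frac r{r_0}\Bigr)^{d-2/3}+\frac{Cr^{d-1}}{kL^{1-b}},\qquad 0<r\leq 1 .
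\]
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{Step 1: The scales.} Choose $3/4<a_0<a_1<a_2<a_3<1$ so that $(A,\mu)=(I,\mu_0)$ for $|x_1|\geq a_0$. Modify $\psi_0$ in each cube by Lemma~\ref{L03}, and add a constant so that the resulting function $\psi$ equals $10a_1$ at $|x_1|=a_1$. With $\psi_*=\kappa|x_1|/k$, we have for large $k$
\begin{equation}\label{cross}
\psi\geq\psi_*+c\quad\text{for }|x_1|\leq a_0,\qquad\psi\leq\psi_*-c\quad\text{for }a_2\leq|x_1|\leq2 .
\end{equation}
Put $\epsilon=L^{-6b}$ and $\rho=\epsilon/L$. Choose $m$ so that $1\leq\epsilon k\rho^{1/(\sigma-1)}\leq2$, which gives $k$ the size stated in (i), and set $\Lambda=e^{\epsilon k}$. As $L\to\infty$, we call a quantity \emph{moderate} if it is $O(\Lambda^C)$ for some $C$, and \emph{negligible} if it is $O(\Lambda^{-C})$ for every $C$. Powers of $L$ are $\Lambda^{o(1)}$.

Let $\DD=\{|\Re z_1|<3/2,\ \max_j|\Im z_j|<\rho\}$ be the complex tube, periodic in $z_2,\ldots,z_d$. In the variables $z_1,e^{iz_2},\ldots,e^{iz_d}$ it is a bounded pseudoconvex domain. We shall shrink $\DD$ a fixed number of times, keeping its width comparable to $\rho$, without changing the notation. If $f$ is holomorphic in $\DD$, the Cauchy estimates give
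\begin{equation}\label{emb}
\|\partial^\alpha f\|\leq C_\alpha\exp\bigl(C\rho^{-1/(\sigma-1)}\bigr)\sup_\DD|f|\leq C_\alpha\Lambda^C\sup_\DD|f| .
\end{equation}
The same holds over smaller slabs. Let $\psi_+=\max\{\psi,\psi_*\}$. Extend $\psi$ and $\psi_+$ periodically with the Lipschitz constant $CL$, and convolve them with a Gaussian of variance $\rho^2$. This gives entire functions $\hat\psi$ and $\hat\psi_+$, real on $\RR^d$, which differ in $\DD$ from $\psi(\Re z)$ and $\psi_+(\Re z)$ by at most $C\epsilon$.

Let $\sigma'\in(1,\sigma)$ be close to $1$, and truncate the Fourier series of $A$ and $\mu$ at the frequency $k^{\sigma'}$. The errors and their derivatives are $O(e^{-ck})$ in $\|\cdot\|$, and hence negligible. The truncations are bounded for $|\Im z|\leq ck^{1-\sigma'}$, and thus for $|\Im z|\leq L^{-b}$. Denote the truncated operator by $P^\flat$. In Step~2 we use its metric $g$, which changes $J(\psi)$ only negligibly.

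\emph{Step 2: Local packets.} Fix $x$ with $|x_1|\leq7/4$, and let $G$ and $s$ be as in Lemma~\ref{L03}(ii). Near $\{x_1=0\}$ we use the smooth piece of $\psi$ that is active at $x$; it lies below~$\psi$. Let $p=\nabla\psi(x)$ and $\xi=(1+|p|^2)^{1/2}e$, where $e$ realizes $J(\psi)$. Put
\[
t=\frac{1+|p|^2}{1+2|p|^2}\,J(\psi),\qquad R_1=\nabla^2\psi(x)-tg .
\]
Then $t$ is comparable to $G/s$, and $R_1(p,p)+R_1(\xi,\xi)=0$. The last identity is the compatibility condition for the existence of a real symmetric form $R_2$ with $(R_1+iR_2)(p+i\xi,\cdot)=0$. We may take $|R_2|\leq CG/s$.

We solve the complex eikonal equation $g(\nabla\Phi,\nabla\Phi)=-1$ with
\[
\Phi(x)=\psi(x),\qquad\nabla\Phi(x)=p+i\xi,\qquad\nabla^2\Phi(x)=R_1+iR_2 .
\]
To do so, prescribe the quadratic polynomial with this jet on the hyperplane through $x$ orthogonal to $p$, which is noncharacteristic. The remaining second derivatives are determined by $\nabla^2\Phi(\nabla\Phi,\cdot)=0$, so they take the required values. Let $r=L^{-b}s$ and $y=(z-x)/r$. In the variable $y$, the coefficients and the data of the problem for $(\Phi-\psi(x))/(Gr)$ are uniformly bounded holomorphic functions. By the Cauchy--Kovalevskaya theorem, this function exists and is uniformly bounded in $|y|<c$. Hence $|D^i\Phi|\leq CGr^{1-i}$ for $1\leq i\leq3$, and Taylor's formula gives
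\begin{equation}\label{gap}
c\,\frac Gs|x'-x|^2\leq\psi(x')-\Re\Phi(x')\leq C\,\frac Gs|x'-x|^2
\qquad\text{for real }|x'-x|\leq r':=cL^{-2b}s .
\end{equation}
The upper bound is claimed only away from $\{x_1=0\}$.

In the variable $y$, we have
\[
P^\flat(ae^{k\Phi})=r^{-2}e^{k\Phi}(\varkappa\mathcal Ta+\mathcal Qa),\qquad\varkappa=kGr\geq\epsilon kL^{4b},
\]
where $\mathcal T$ is of first order with a nondegenerate principal part, and $\mathcal Q$ is of second order. Change variables holomorphically, and conjugate by a solution of $\mathcal Ta=0$ with $a(0)=1$, so that $\mathcal T=\partial_1$. Let $b_0=1$, and solve $\partial_1b_{j+1}=-\mathcal Qb_j$ with $b_{j+1}=0$ on $\{y_1=0\}$. With $D_y=c-\sum_i|y_i|$, we claim that $|b_j|\leq(Cj/D_y)^j$. Indeed, the Cauchy estimates on polydiscs of radius $D_y/(2d(j+1))$ show that $\mathcal Q$ costs a factor $C(j+1)^2/D_y^2$, and the integration in $y_1$ gains $D_y/(j+1)$. Summing $\varkappa^{-j}b_j$ over $j\leq c\varkappa$, we obtain $f_x=ae^{k\Phi}$ such that, for $|z-x|\leq2r'$,
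\begin{equation}\label{amp}
|a-1|\leq1/10,\qquad|Da|\leq C/r,\qquad|P^\flat f_x|\leq Cr^{-2}e^{-c\varkappa}|e^{k\Phi}| .
\end{equation}

\emph{Step 3: Global packets.} Let $\tilde f=\chi_x(\Re z)f_x(z)$, where $\chi_x$ is a smooth cutoff supported in $B_{r'}(x)$ and equal to one on $B_{r'/2}(x)$. Note that $\rho/r'\to0$ and $G(r')^2/s\geq c\epsilon L^b$. By \eqref{gap} and $|D\Phi|\leq CL$, the function $e^{-k\hat\psi}\tilde f$ is moderate in $\DD$, and it is negligible where $|\Re z-x|\geq r'/4$. Thus $e^{-k\hat\psi}\bar\partial\tilde f$ is negligible. By H\"ormander's $L^2$ estimate on bounded pseudoconvex domains \cite[Theorem~4.4.2]{Ho}, it equals $\bar\partial v$ for some $v$ that is negligible in $L^2(\DD)$. The function $\FF_x=\tilde f-e^{k\hat\psi}v$ is holomorphic. By the Cauchy estimates, $e^{-k\hat\psi}(\FF_x-f_x)$ is negligible where $|\Re z-x|\leq r'/3$, and $e^{-k\hat\psi}\FF_x$ is negligible elsewhere. The same is true for their derivatives. By \eqref{amp}, $e^{-k\hat\psi}P^\flat\FF_x$ is negligible in~$\DD$.

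\emph{Step 4: The choice of the sum.} Let $w_1,w_2,\ldots$ be the holomorphic extensions of the real and imaginary parts of $\FF_x|_{\RR^d}$, where $x$ runs over a $\rho$-net. At every point of $\DD$, one of them satisfies $|e^{-k\hat\psi}w_j|\geq\Lambda^{-C}$. Put $\varrho=(\epsilon s_L/L)^{1/2}$. Then $\varrho\geq\rho$, and $\varrho/r'\to0$ at the points of the sets $S$. Let $\mathcal X$ be a maximal $C_2\varrho$-separated subset of the union of these sets, where $C_2$ is large. Define
\[
w=\Lambda\sum_{x\in\mathcal X}\Re\FF_x+\sum_jc_jw_j,\qquad u=u_0+w,\qquad c_j\in[0,1],
\]
where $\Re\FF_x$ is extended holomorphically as well. There are $\Lambda^{o(1)}$ terms. We claim that the $c_j$ can be chosen so that
\begin{equation}\label{trans}
|u|+|Du|\geq\Lambda^{-C}e^{k\psi_+(\Re z)}\qquad\text{in }\DD .
\end{equation}
Where $\psi\leq\psi_*-C_3\epsilon$, with $C_3$ large, the function $u_0$ satisfies \eqref{trans}, since $\cos^2+\sin^2=1$, and $|w|+|Dw|$ is much smaller. Cover the rest of $\DD$ by moderately many balls of radius $\Lambda^{-C}$, such that on the double of each ball one $w_j$ satisfies $|e^{-k\hat\psi_+}w_j|\geq\Lambda^{-C}$. On the doubled ball, $u/w_j=c_j+f$, where $f$ is holomorphic, moderate, and independent of $c_j$.

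Yomdin's theorem \cite[Theorem~1.1]{Y} gives the following. If a real function has $C^{4d}$ norm at most one on the unit ball of $\RR^{2d}$, then its values at the points where its gradient is at most $\theta\in(0,1)$ are covered by $C\theta^{-1/2}$ intervals of length $\theta$. Apply this to $\Re f$, after rescaling. We find that the set of $c_j$ for which $|u|+|Du|\leq\theta e^{k\psi_+}$ somewhere in the ball has measure at most $\Lambda^C\theta^{1/2}$. Summing over the balls and taking for $\theta$ a large negative power of $\Lambda$, we obtain \eqref{trans}.

\emph{Step 5: The correction of the coefficients.} We use Skoda's theorem \cite[Th\'eor\`eme~1]{Sk} in the following form. If $f=(f_0,\ldots,f_d)$ is holomorphic in a bounded pseudoconvex domain of $\mathbb C^d$ and $|f|$ is bounded below, then there is a holomorphic $\mathbf b$ with $\mathbf b\cdot f=1$ and $\int|\mathbf b|^2|f|^{-4d}\leq2\int|f|^{-4d-2}$. Apply it to $f=e^{-k\hat\psi_+}(u,Du)$. By \eqref{trans}, we obtain holomorphic $\zeta$ and $Y$ such that
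\[
\zeta u+Y\cdot Du=1,\qquad e^{k\hat\psi_+}\zeta\ \text{ and }\ e^{k\hat\psi_+}Y\ \text{ are moderate.}
\]
By symmetrization, we may take them real on $\RR^d$. By \eqref{emb}, all the functions that were moderate or negligible in $\DD$ remain so in $\|\cdot\|$, together with their derivatives. For the rest of this step, the two words have this meaning.

Let $\chi$ be a fixed cutoff, equal to one for $|x_1|\leq(a_2+a_3)/2$ and to zero for $|x_1|\geq a_3$. Set $U=u_0+\chi w$ on $\TT^d$. By \eqref{cross}, $e^{-k\hat\psi_+}(U-u)$ is negligible. Hence $\zeta U+Y\cdot DU$ differs from $1$ by a negligible function. Dividing $\zeta$ and $Y$ by it, we may assume that $\zeta U+Y\cdot DU=1$ for $|x_1|\leq1$.

The residual $\mathcal R=PU$ is supported in $\{|x_1|\leq a_3\}$, and
\[
\mathcal R=Pu_0+\chi P^\flat w+\chi(P-P^\flat)w+[P,\chi]w .
\]
Each term is negligible after multiplication by $e^{-k\hat\psi_+}$. For the second and third terms, this follows from Steps~3 and~1. For the first and the last, it follows from \eqref{cross}, since $Pu_0$ is supported in $\{|x_1|\leq a_0\}$. Therefore $\mathcal R\zeta$ and $\mathcal RY$ are negligible, while $U\zeta$ and $UY$ are moderate. Define
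\[
A'=A-\mathcal RU\,Y\otimes Y,\qquad
\mu'=\mu-k^{-2}\Bigl(\mathcal R\zeta(2-\zeta U)-\dv\bigl(\mathcal R(1-\zeta U)Y\bigr)\Bigr).
\]
The changes are negligible. They are Gevrey of every order greater than one, as they are obtained from such functions by algebraic operations and differentiation. So $(A',\mu')$ is admissible. Since
\[
\dv\bigl((A'-A)DU\bigr)=-\mathcal R(1-\zeta U)^2-U\dv\bigl(\mathcal R(1-\zeta U)Y\bigr),
\]
we have $\dv(A'DU)+k^2\mu'U=0$.

\emph{Step 6: The nodal set.} Let $x\in\mathcal X$, and call $B_{c\varrho}(x)$ its core. By \eqref{gap}, we have $\Lambda|f_x|\geq\Lambda^{1/2}e^{k\psi}/2$ in the core if $c$ is small. If $C_2$ is large, then all the other terms of $U$, and their gradients, add up to at most $\Lambda^{o(1)}e^{k\psi}$ there. With $\theta=\arg f_x$, we thus have
\[
U=\Lambda|f_x|\bigl(\cos\theta+o(1)\bigr),\qquad D\theta=kD\Im\Phi(x)+o(kL),
\]
where the first error is small in $C^1$, and $|D\Im\Phi(x)|$ is comparable to $L$. Also, $kL\varrho\geq\epsilon k\to\infty$. Hence the zero set of $U$ in the core is a stack of Lipschitz graphs with spacing comparable to $1/(kL)$, and $DU\neq0$ on it. Its measure is comparable to $kL\varrho^d$, and its part in a ball of radius $r$ has measure at most $C(r^{d-1}+kLr^d)$. There are at least $c|S|\varrho^{-d}$ disjoint cores, and (ii) follows.

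To define $\nu_Q$, take the $\nu_S$-mass of the points nearest to $x\in\mathcal X$ and spread it uniformly over the zero set in the core of $x$. For $r\geq(C_2+1)\varrho$, we have $\nu_Q(B_r)\leq\nu_S(B_{2r})$. By Lemma~\ref{L03}(iii), the mass of one core is at most $C\min\{\varrho^{d-1/2},L^b\varrho^d\}$. For the remaining $r$, this gives
\[
\nu_Q(B_r)\leq Cr^{d-1/2}+Cr^{d-1}/(kL^{1-b}).
\]
Since $\varrho\to0$, we obtain (iii).

\emph{Step 7: Simplicity.} In $\{a_3<x_1<1\}$ we have $U=u_0$ and $Du_0\neq0$. Let $\chi_1\geq0$ be a nonzero cutoff supported there, and let $\Pi_0$ be the orthogonal projection onto $(Du_0)^\perp$. Replacing $A'$ by $A'+t\chi_1\Pi_0$ preserves the equation for $U$. Suppose that $k^2$ is multiple along a sequence $t\to0^+$. Normalized eigenfunctions $v_t\perp U$ then converge, along a subsequence, to an eigenfunction $v\perp U$ for $t=0$. Testing with $v$ gives $\int\chi_1\Pi_0Dv_t\cdot Dv=0$, so $\Pi_0Dv=0$ in a ball. Locally, $v=f(u_0)$, and
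\[
f''(u_0)|Du_0|^2=k^2\bigl(u_0f'(u_0)-f(u_0)\bigr).
\]
The analytic function $|Du_0|^2$ is not constant along the zero set of $u_0$, so it is not a function of $u_0$ on any open set. Hence $f''=0$, and $v$ is locally a multiple of $u_0$. By unique continuation, $v$ is a multiple of $U$, which is a contradiction. Thus an arbitrarily small $t>0$ makes $k^2$ simple.
\end{proof}

Finally, we apply Lemma~\ref{L04} repeatedly, each time inside a neighborhood of the preceding nodal set.

\begin{proof}[Proof of Theorems~\ref{T02} and~\ref{T03}]
Since $2\beta<\sigma$, we may choose $\gamma>1$ and a small $b>0$ with
\[
1+\frac{(1-b)(\sigma-1)}{1+6b\sigma}>2\beta\gamma .
\]
With $\lambda=k^2$ as in Lemma~\ref{L04}, this means that
\begin{equation}\label{win}
kL^{1-b}/\lambda^{\beta\gamma}\to\infty .
\end{equation}
We construct admissible pairs $(A_j,\mu_j)$, open sets $O_j\Subset\{0<x_1<1/2\}$, and probability measures $\nu_j$ with bounded densities and compact supports in $O_j$, such that
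\begin{equation}\label{frost}
\nu_j(B_r)\leq(C_*-2^{-j})\,h_d(r),\qquad0<r\leq1,
\end{equation}
with a fixed $C_*$. Start from the pair $(I,\mu_0)$ and the normalized Lebesgue measure on a small ball.

Given the objects with the index $j$, let $M$ bound the density of $\nu_j$. Take the cubes $Q$ of a grid of side $r_0$ that meet $\operatorname{supp}\nu_j$. For small $r_0$, they lie in $O_j$. Apply Lemma~\ref{L04}, and denote the new pair by $(A_{j+1},\mu_{j+1})$. Let
\[
\nu=\sum_Q\nu_j(Q)\nu_Q,\qquad r_1=\exp(-2\lambda^\gamma).
\]
Let $\nu_{j+1}$ be the convolution of $\nu$ with the normalized indicator of $B_{r_1}$, and let $O_{j+1}$ be the $2r_1$-neighborhood of $\operatorname{supp}\nu$. For large $L$, we have $O_{j+1}\Subset O_j$.

We verify \eqref{frost}. No mass moves by more than $Cr_0$. Hence, for $r\geq r_0$,
\[
\nu_{j+1}(B_r)\leq\nu_j(B_r)+CMr_0r^{d-1}.
\]
For $r_1\leq r\leq r_0$, Lemma~\ref{L04}(iii) and $\nu_j(Q)\leq Mr_0^d$ give
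\[
\nu_{j+1}(B_r)\leq CMr_0^{2/3}r^{d-2/3}+\frac{C'r^{d-1}}{kL^{1-b}}
\leq\Bigl(CMr_0\Bigl(\log\frac e{r_0}\Bigr)^\beta+\frac{C'\lambda^{\beta\gamma}}{kL^{1-b}}\Bigr)h_d(r),
\]
where $C$ is independent of $r_0$, and $C'$ is independent of $L$. For $r\leq r_1$, we have $\nu_{j+1}(B_r)\leq(r/r_1)^d\nu(B_{2r_1})$, which leads to the same bound. Choosing first $r_0$ small and then $L$ large, we obtain \eqref{frost} for $j+1$ from \eqref{win}.

Normalize $U$ by $2\pi\int\mu_{j+1}U^2=1$. Elliptic estimates give $|DU|\leq C\lambda^C$. Thus, for large $L$,
\begin{equation}\label{final}
\sup_{O_{j+1}}|U|<\exp(-\lambda^\gamma),\qquad
\HH^{d-1}(\{U=0,\ DU\neq0\})>j\lambda^\beta,\qquad\lambda>j .
\end{equation}
The eigenvalue is simple, so the eigenvalue and its normalized eigenfunction depend continuously on the coefficients, the latter in $C^1$. Hence \eqref{final} persists for all pairs in some $\|\cdot\|$-ball around $(A_{j+1},\mu_{j+1})$. We choose the later perturbations summable in $\|\cdot\|$, and so small that the limit $(A,\mu)$ lies in all these balls. This limit is $\sigma$-Gevrey, and it has a sequence of eigenfunctions satisfying~\eqref{final}. A weak limit of $\nu_j$ is a probability measure $\nu_\infty$ on the compact set $E_0=\bigcap_jO_j$, with $\nu_\infty(B_r)\leq C_*h_d(r)$ for all open balls.

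Let $n=d+1$, and equip $\TT^n$ with the $\sigma$-Gevrey metric
\[
g=\mu A^{-1}+\mu^{2-d}(\det A)\,dx_n^2 .
\]
Its volume density is $\mu$, and $\Delta_g=\mu^{-1}\dv(AD\,\cdot)$ on functions independent of $x_n$. The eigenfunctions above are therefore normalized eigenfunctions of $-\Delta_g$. Let $E=E_0\times\TT$. The measure $\nu_\infty\times dx_n$ gives mass at most $Ch_n(r)$ to every ball of radius $r$, so $\CC_\beta(E)>0$. After discarding finitely many $j$, both theorems follow from~\eqref{final}.
\end{proof}

\begin{thebibliography}{GLMO}
\bibitem[AE]{AE} J.~Apraiz and L.~Escauriaza, \emph{Null-control and measurable sets}, ESAIM Control Optim. Calc. Var. 19 (2013).
\bibitem[AEWZ]{AEWZ} J.~Apraiz, L.~Escauriaza, G.~Wang, and C.~Zhang, \emph{Observability inequalities and measurable sets}, J. Eur. Math. Soc. 16 (2014).
\bibitem[BM]{BM} N.~Burq and I.~Moyano, \emph{Propagation of smallness and control for heat equations}, J. Eur. Math. Soc. 25 (2023).
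\bibitem[Cr]{crit} \emph{Observability inequalities for heat equations with critical log-type Hausdorff content}, arXiv:2612.09649.
\bibitem[Do]{Do} S.K.~Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996).
\bibitem[DF]{DF} H.~Donnelly and C.~Fefferman, \emph{Nodal sets of eigenfunctions on Riemannian manifolds}, Invent. Math. 93 (1988).
\bibitem[GL]{GL} N.~Garofalo and F.-H.~Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. 35 (1986).
\bibitem[GLMO]{GLMO} A.W.~Green, K.~Le Balc'h, J.~Martin, and M.-A.~Orsoni, \emph{On the dimension of observable sets for the heat equation}, arXiv preprint, 2024.
\bibitem[He]{He} H.~Hezari, \emph{Upper bounds on the size of nodal sets for Gevrey and quasianalytic Riemannian manifolds}, Comm. Math. Phys. (2023), arXiv:2205.00398.
\bibitem[Ho]{Ho} L.~H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.
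\bibitem[HWW]{HWW} S.~Huang, G.~Wang, and M.~Wang, \emph{Observability inequality, log-type Hausdorff content and heat equations}, arXiv preprint, 2024.
\bibitem[JL]{JL} D.~Jerison and G.~Lebeau, \emph{Nodal sets of sums of eigenfunctions}, Harmonic analysis and partial differential equations, Univ. Chicago Press, 1999.
\bibitem[KL]{KL} I.~Kukavica and L.~Li, \emph{Observability from a measurable set for functions in a Gevrey class}, arXiv preprint, 2024.
\bibitem[Li]{Li} L.~Li, \emph{Upper bounds for nodal sets of Laplace eigenfunctions on Denjoy--Carleman manifolds}, arXiv:2611.37097.
\bibitem[Lo]{Lo} A.~Logunov, \emph{Nodal sets of Laplace eigenfunctions: polynomial upper estimates of the Hausdorff measure}, Ann. of Math. 187 (2018).
\bibitem[LM]{LM} A.~Logunov and E.~Malinnikova, \emph{Quantitative propagation of smallness for solutions of elliptic equations}, Proc. ICM 2018, arXiv:1711.10076.
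\bibitem[O1]{O1} OpenAI, \emph{Smooth counterexamples to Yau's nodal upper bound in dimensions three and four}, preprint, 2026, github.com/openai/math.
\bibitem[O2]{O2} OpenAI, \emph{Power-law violations of Yau's nodal upper bound}, preprint, 2026, github.com/openai/math.
\bibitem[Sj]{Sj} J.~Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque 95 (1982).
\bibitem[Sk]{Sk} H.~Skoda, \emph{Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids}, Ann. Sci. \'Ecole Norm. Sup. 5 (1972).
\bibitem[Y]{Y} Y.~Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. 264 (1983).
\end{thebibliography}

\end{document}
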